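\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ur}{u^{\mathrm r}}
\newcommand{\ul}{u^{\mathrm l}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{The Phase Boundary for Spin Symmetry Breaking in a Hydrogen Molecule with Dirac Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kohn--Sham ground state of H$_2$ with spin-polarized Dirac exchange (the XLDA model) as a function of the exchange strength $\alpha$ and the bond length $2R$. Holst, Hu, Lu, Marzuola, Song and Weare proved that, for fixed $R>0$, the two spin orbitals agree for small $\alpha$ and differ for large $\alpha$. We locate the transition for all $R>0$: up to universal factors it occurs at $\alpha=e^{-2\kappa R}/R$, where $\kappa$ is the decay rate of the Hartree atom. For small and for large $R$ there is a single critical value, and we find its exact asymptotics. At $R=0$ the symmetry is never broken. For every $\alpha>0$ the molecule dissociates into two neutral atoms of opposite spin. The main new tool is a non-perturbative uniqueness theorem for one-center problems. Uniqueness of the critical value at intermediate $R$ remains open.
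\end{abstract}

\section{Introduction}

When a chemical bond is stretched, a spin-unrestricted mean field calculation typically passes a point, named after Coulson and Fischer \cite{CF}, beyond which the two spin orbitals no longer agree. This paper locates that point in the model of H$_2$ analyzed in \cite{H}.

Let $v_c(x)=|x|^{-1}$ on $\RR^3$, and let $V_R=-v_c(\cdot-Re_1)-v_c(\cdot+Re_1)$ for $R\ge0$. We write
\[
T(v)=\tfrac12\int|\nabla v|^2,\qquad X(v)=\int|v|^{8/3},\qquad D(f)=\int f\,(f*v_c),\qquad \cC_R(\rho)=\int V_R\rho+\tfrac12D(\rho).
\]
For $\alpha\ge0$ the XLDA energy is
\begin{equation}\label{eq:E}
\cE_{\alpha,R}(\psi_+,\psi_-)=\sum_\pm\bigl(T(\psi_\pm)-\alpha X(\psi_\pm)\bigr)+\cC_R(\rho),\qquad \rho=|\psi_+|^2+|\psi_-|^2 .
\end{equation}
It is minimized over $\psi_\pm\in H^1$ that are normalized, that is, $\|\psi_\pm\|=1$ in $L^2$. Minimizers exist \cite[Proposition 1.1]{H}; see also \cite{AC}. They are positive up to constant phases, which we remove. A minimizer is \emph{symmetric} if $\psi_+=\psi_-$. Set
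\[
\alpha_-(R)=\inf\{\alpha:\text{some minimizer is not symmetric}\},\quad
\alpha_+(R)=\sup\{\alpha:\text{some minimizer is symmetric}\}.
\]

Theorem 1 of \cite{H} says that $0<\alpha_-(R)\le\alpha_+(R)<\infty$ for each $R>0$, without control of the dependence on $R$. With numerical support, the authors conjecture that there is a critical $\alpha$ for every $R\ge0$, and that for every $\alpha>0$ the symmetry is broken at large $R$. They also ask whether the minimizer of the one-electron energy
\begin{equation}\label{eq:F}
\cF(v)=T(v)-Z\int v_c|v|^2+\tfrac12D(|v|^2)-\alpha X(v),\qquad \|v\|=1,
\end{equation}
is orbitally stable.

Our constants come from two parameter-free problems. Let $u_0$ be the positive minimizer of \eqref{eq:F} for $Z=1$, $\alpha=0$, and define $A,\kappa>0$ by $u_0(x)\sim Ae^{-\kappa|x|}/|x|$ at infinity. Let $\phi$ be the positive radial normalized minimizer of $T-X$. Let $r_*$ be the largest $r\ge0$ for which $(a,b)=(0,0)$ minimizes $\cC_r\bigl(\phi^2(\cdot-a)+\phi^2(\cdot-b)\bigr)$ over $\RR^3\times\RR^3$. We will see that $0<r_*<\infty$.

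\begin{theorem}\label{thm1}
\begin{enumerate}
\item[(i)] For $R=0$ the minimizer is unique and symmetric for every $\alpha\ge0$.
\item[(ii)] There are $c,C>0$ such that, for all $R>0$,
\[
c\,\frac{e^{-2\kappa R}}{R}\le\alpha_-(R)\le\alpha_+(R)\le C\,\frac{e^{-2\kappa R}}{R}.
\]
\item[(iii)] There are $0<R_0<R_1$ such that $\alpha_-(R)=\alpha_+(R)=:\alpha_c(R)$ for $0<R<R_0$ and for $R>R_1$. Moreover,
\[
\alpha_c(R)\sim\frac{r_*}{R}\quad(R\to0),\qquad\qquad
\alpha_c(R)\sim\frac{9\cdot2^{1/3}\pi A^2}{4X(u_0)}\,\frac{e^{-2\kappa R}}{R}\quad(R\to\infty).
\]
\end{enumerate}
\end{theorem}

Thus the second conjecture above holds. The first holds for small $R>0$ and for large $R$, and it fails at $R=0$. We also identify the broken state at large distance.

\begin{theorem}\label{thm2}
Fix $\alpha>0$, and let $u$ be the positive minimizer of \eqref{eq:F} with $Z=1$. As $R\to\infty$, we have $\min\cE_{\alpha,R}\to2\cF(u)$ and, after possibly exchanging the spins,
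$\|\psi_\pm-u(\cdot\mp Re_1)\|_{H^1}\to0$ for all minimizers.
\end{theorem}

Both theorems use the following result, in which $\alpha$ is neither small nor large.

\begin{theorem}\label{thm3}
For all $Z\ge1$ and $\alpha\ge0$, the functional \eqref{eq:F} has a minimizer $u$, which is unique up to a phase. It is positive and radial, and
\begin{equation}\label{eq:key}
\cF(v)-\cF(u)\ge\tfrac12D(|v|^2-u^2)\qquad\text{for all normalized }v\in H^1 .
\end{equation}
Every minimizing sequence converges to $u$ in $H^1$ up to phases.
\end{theorem}

The last statement is the compactness property from which orbital stability follows by the argument of Cazenave and Lions \cite{CL}.

The closest later work we know is by Behr and Graswald \cite{BG}. They express the dissociation energy of the spin-unpolarized model as a minimum over charge splittings, and check numerically that the neutral splitting is optimal for H$_2$. For Thomas--Fermi--Dirac--von Weizs\"acker models, see \cite{LB} for uniqueness at small exchange and \cite{Ric} for symmetry breaking at large exchange. At $\alpha=0$, Cazalis \cite{Caz} determined the tunneling gap up to a power of $R$; see also \cite{OR}. Lemma~\ref{lem:gap} gives its exact asymptotics using Herring's surface formula \cite{Her}. The two-mode picture in Section~\ref{sec:large} is familiar from double well problems \cite{KKSW}.

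Our proof of Theorem~\ref{thm3} uses the enclosed mass as the independent variable, a substitution that Benguria and Loss \cite{BL} used in one dimension. Uniqueness at fixed mass has been proved by other convexity or positivity arguments for aggregation equations \cite{DYY} and for autonomous double-power equations \cite{Luo}. To our knowledge, the treatment of an arbitrary increasing potential in Proposition~\ref{prop:mass} is new.

Section~\ref{sec:atom} treats the one-center problem, and Section~\ref{sec:phases} gives general criteria for the two phases. Large $R$ and small $R$ are studied in Sections~\ref{sec:large} and~\ref{sec:small}. Throughout, ``even'' and ``odd'' refer to $x\mapsto-x$, and the constants $c,C>0$ may change from line to line.

\section{The one-center problem for all $\alpha$}\label{sec:atom}

Put $\cG_\Phi(v)=T(v)+\int\Phi|v|^2-\alpha X(v)$. For any trial density $\sigma$, with $\Phi=V_R+\sigma*v_c$, we have
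\begin{equation}\label{eq:freeze}
\cE_{\alpha,R}(\psi_+,\psi_-)=\cG_\Phi(\psi_+)+\cG_\Phi(\psi_-)+\tfrac12D(\rho-\sigma)-\tfrac12D(\sigma).
\end{equation}
Since $D\ge0$, this reduces many questions to minimizing $\cG_\Phi$.

\subsection{An inequality in the mass variable}

\begin{prop}\label{prop:mass}
Let $\Phi$ be radial and $C^1$ away from the origin, with $\Phi(\infty)=0$ and $0\le\Phi'(r)\le Cr^{-2}$. Let $u>0$ be a normalized radial $H^1$ solution of
\begin{equation}\label{eq:EL}
-\tfrac12\Delta u+\Phi u-Nu=\mu u,\qquad N=\tfrac43\alpha u^{2/3}.
\end{equation}
Then $u$ minimizes $\cG_\Phi$ among normalized functions. If $\Phi'>0$, it is the only minimizer up to a phase.
\end{prop}

\begin{proof}
For $\alpha=0$ this is the usual characterization of a ground state, so let $\alpha>0$. By elliptic regularity $u\in H^2$, and $u$ is continuous with $u(0)>0$.

Let $v\in H^1$ be normalized, radial, continuous and positive. Let $M_v(r)=\int_{B_r}v^2$, with inverse $r_v:(0,1)\to(0,\infty)$, and set $w_v(m)=4\pi r^2v(r)^2$ at $r=r_v(m)$. Dots denote derivatives in $m$. Then $w_v\in H^1_0(0,1)$, and
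\[
r_v(m)=\int_0^m\frac{dn}{w_v},\qquad T(v)=\frac18\int_0^1\dot w_v^2\,dm,\qquad X(v)=(4\pi)^{-1/3}\int_0^1w_v^{1/3}r_v^{-2/3}\,dm.
\]
Write $w=w_u$, $r=r_u$ and $y=w_v$. We regard $N$ and $\Phi'$ as functions of $m$ through $r(m)$.

\emph{Kinetic term.} The function $z=\sqrt{4\pi}\,ru$ solves $z''=-2Kz$ with $K=N-\Phi+\mu$. Hence $H=\frac12z'^2+Kz^2$ satisfies $H'=K'z^2$ and $H(\infty)=0$. Also $\dot w=2z'/z$ and $\ddot w=-4H/w^2$. Since $N$ is a multiple of $(z/r)^{2/3}$,
\begin{equation}\label{eq:Nprime}
N'z^2=\tfrac14(Nz^2)'-\tfrac12Nz^2/r .
\end{equation}
It follows that
\begin{equation}\label{eq:wpp}
-\tfrac14\ddot w=F_\Phi+F_N,\qquad F_\Phi=\frac1{w^2}\int_m^1\Phi'\,dn\ge0,\qquad F_N=\frac N{4w}+\frac1{2w^2}\int_m^1\frac Nr\,dn>0 .
\end{equation}
Testing with $(y-\varepsilon)_+$ and letting $\varepsilon\to0$ gives $\int(F_\Phi+F_N)y=\frac14\int\dot w\dot y<\infty$. The same holds with $w$ in place of $y$, so
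\begin{equation}\label{eq:kin}
T(v)-T(u)=\frac18\int(\dot y-\dot w)^2+\int(F_\Phi+F_N)(y-w).
\end{equation}

\emph{Exchange term.} Put $\tau=y/w$ and $t=r/r_v$. Then $\alpha X(v)=\frac34\int N\tau^{1/3}t^{2/3}\,dm$, and
\[
\mathcal R(v):=\frac14\int_0^1N\bigl(\tau+2t-3\tau^{1/3}t^{2/3}\bigr)\,dm\ge0
\]
by the arithmetic-geometric mean inequality. By Cauchy--Schwarz, $t\le r^{-1}\int_0^m y/w^2$. Fubini's theorem then gives $\alpha X(v)\le\int F_Ny-\mathcal R(v)$, with equality for $v=u$. Hence
\begin{equation}\label{eq:exch}
\alpha X(v)-\alpha X(u)\le\int F_N(y-w)-\mathcal R(v).
\end{equation}

\emph{Potential term.} Let $k(m)=M_v(r(m))$, so that $\dot k=y(k)/w$. Then
\[
w^2\frac d{dm}\frac{k-m}{w}=y(m)-w(m)+\int_m^k\bigl(\dot y(n)-\dot w(m)\bigr)\,dn\le y(m)-w(m)+\beta(m),
\]
where
\[
\beta(m)=\int_m^1\bigl(\dot y(n)-\dot w(m)\bigr)_+dn+\int_0^m\bigl(\dot w(m)-\dot y(n)\bigr)_+dn\ge0 .
\]
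Since $(k-m)/w=O(r)$ as $m\to0$, integration and Fubini's theorem give
\begin{equation}\label{eq:pot}
\int\Phi(u^2-v^2)\,dx=\int_0^1\Phi'\,\frac{k-m}w\,dm\le\int F_\Phi(y-w+\beta).
\end{equation}

\emph{Conclusion.} By \eqref{eq:wpp}, $\dot w$ is decreasing. We integrate first in $m$, with $s=\dot w(m)$ as the variable, and obtain
\[
\int(-\ddot w)\beta\,dm\le\int_0^1\Bigl[\int_{\dot w(n)}^\infty(\dot y(n)-s)_+ds+\int^{\dot w(n)}_{-\infty}(s-\dot y(n))_+ds\Bigr]dn=\frac12\int(\dot y-\dot w)^2 .
\]
Thus $\frac18\int(\dot y-\dot w)^2\ge\int(F_\Phi+F_N)\beta$. Together with \eqref{eq:kin}--\eqref{eq:pot}, this gives
\begin{equation}\label{eq:rem}
\cG_\Phi(v)-\cG_\Phi(u)\ge\mathcal R(v)+\int F_N\beta\ge0 .
\end{equation}
If the left side vanishes, then $\beta=0$ almost everywhere. Letting $m\to n$ from both sides shows that $\dot y=\dot w$, so $v=u$.

For general $v$, the symmetric decreasing rearrangement $v^*$ satisfies $\cG_\Phi(v^*)\le\cG_\Phi(v)$ \cite{LL}. By density, $u$ is therefore a minimizer. If $v$ is a minimizer, so is $v^*$. Then $v^*$ solves an equation of the form \eqref{eq:EL}, so it is continuous and positive, and $v^*=u$. If $\Phi'>0$, the equality $\int\Phi|v|^2=\int\Phi (v^*)^2$ forces $|v|=u$ \cite[Theorem 3.4]{LL}. The phase of $v$ is constant because $T(v)=T(|v|)$.
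\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Minimize $\cF$ over radial $v\in H^1$ with $\|v\|\le1$. The infimum is negative by scaling. It is attained at some $u\ge0$, because radial $H^1$ embeds compactly in $L^{8/3}$. This $u$ is positive and solves \eqref{eq:EL} with $\Phi=-Zv_c+u^2*v_c$ and $\mu\le0$, where $\mu=0$ if $\|u\|<1$. By Newton's theorem, $\Phi\le0$ and $\Phi'=(Z-M_u)/r^2>0$. If $\mu=0$, then $u$ is superharmonic, so $u\ge c/|x|$ at infinity, which is impossible in $L^2$. Hence $\mu<0$ and $\|u\|=1$.

Now $\cF(v)=\cG_\Phi(v)+\frac12D(|v|^2-u^2)-\frac12D(u^2)$, so Proposition~\ref{prop:mass} gives \eqref{eq:key} and uniqueness. A minimizing sequence $v_n$ is bounded in $H^1$, and \eqref{eq:key} implies $|v_n|\to u$ in $L^2_{\rm loc}$. Since the masses agree, $v_n$ is precompact in $L^2$. Its limits are minimizers, and convergence of the energy gives convergence in $H^1$. \qed

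\medskip
For $Z=1$, both $u$ and $\Phi$ decay exponentially, since $\mu<0$ and the atom is neutral. For $\alpha=0$, the radial equation then gives $u_0\sim Ae^{-\kappa r}/r$ with $A>0$ and $\mu=-\kappa^2/2$.

\subsection{Analysis of the linearized operator}

\begin{lem}\label{lem:nondeg}
With $u,\Phi,\mu$ as above, $L=-\frac12\Delta+\Phi-\mu-\frac53N$ satisfies $\ip f{Lf}\ge c\|f\|_{H^1}^2$ for real $f\perp u$.
\end{lem}

\begin{proof}
For $\alpha=0$ this is the spectral gap, so let $\alpha>0$. By Proposition~\ref{prop:mass} the form is nonnegative on $u^\perp$. The essential spectrum starts at $-\mu>0$. So it suffices to exclude $0\ne f\perp u$ with $\ip f{Lf}=0$, and such an $f$ satisfies $Lf\in\RR u$. We treat each angular momentum $\ell$ separately.

For $\ell=1$ we may take $f=f_1(r)x_1/r$. It is a ground state in this sector, so we may assume $f_1>0$. As $L\partial_1u=-(\partial_1\Phi)u$, we get $0=\int f\,u\,\partial_1\Phi>0$, a contradiction. The sectors $\ell\ge2$ lie strictly above $\ell=1$.

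For radial $f\perp u$, put $\xi(r)=-(2\pi r^2u^2)^{-1}\int_{B_r}uf$. Suppose first that $f\in C_c^\infty+\RR u$, and let $v=(u+\theta f)/\|u+\theta f\|$. As $\theta\to0$, we have pointwise in $m$
\[
r_v=r+\theta\xi+o(\theta),\qquad t=1-\theta\xi/r+o(\theta),\qquad\tau=1-\theta\xi'+o(\theta).
\]
Dividing \eqref{eq:rem} by $\theta^2$ and using Fatou's lemma gives
\[
\ip f{Lf}\ge\frac1{12}\int Nu^2(\xi'-\xi/r)^2\,dx .
\]
By density and Fatou's lemma, this holds for all radial $f\perp u$ in $H^1$. A null vector therefore has $\xi/r$ constant, so it is a multiple of $ru'+\frac32u$. But
\[
L(ru'+\tfrac32u)=(N-2\Phi-r\Phi'+2\mu)u
\]
is unbounded at the origin, and hence is not a multiple of $u$.
\end{proof}

\section{Criteria for the two phases}\label{sec:phases}

\subsection{A priori estimates}

Under the dilation $\psi\mapsto\lambda^{3/2}\psi(\lambda\,\cdot)$, minimizing $\cE_{\alpha,R}$ is equivalent to minimizing
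\begin{equation}\label{eq:scaled}
\widetilde\cE=\sum_\pm\bigl(T(\psi_\pm)-\gamma X(\psi_\pm)\bigr)+\epsilon\,\cC_r(\rho),\qquad\gamma=\alpha/\lambda,\quad\epsilon=1/\lambda,\quad r=\lambda R .
\end{equation}
The minimizers solve
\begin{equation}\label{eq:KS}
-\tfrac12\Delta\psi_\pm+\epsilon(V_r+\rho*v_c)\psi_\pm-\tfrac43\gamma\psi_\pm^{5/3}=\mu_\pm\psi_\pm .
\end{equation}
For bounded $\gamma$ and $\epsilon$, Hardy's inequality and $X(v)\le C\|v\|^{5/3}\|\nabla v\|$ bound $\|\psi_\pm\|_{H^1}$ and $\mu_\pm$. Then \eqref{eq:KS} bounds $\psi_\pm$ in $H^2\subset C^{0,1/2}$. All these bounds are uniform in $r$.

\subsection{A uniform criterion for symmetry breaking}

\begin{prop}\label{prop:break}
If $(\psi,\psi)$ minimizes $\cE_{\alpha,R}$, then $\psi$ is even and $\alpha(1+\alpha)R^2\le C$, where $C$ is universal.
\end{prop}

\begin{proof}
With $\check\psi(x)=\psi(-x)$, we have $\cE_{\alpha,R}(\psi,\check\psi)=\cE_{\alpha,R}(\psi,\psi)-\frac12D(\psi^2-\check\psi^2)$. Hence $\psi$ is even.

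Let $R>0$, and use \eqref{eq:scaled} with $\lambda=1+\alpha$, so that $\gamma+\epsilon=1$. For a normalized radial $v$, Newton's theorem bounds the energy of $(v(\cdot-re_1),v(\cdot+re_1))$ by $2T(v)-2\gamma X(v)-\epsilon\int v_cv^2$. Dilating $v$ shows that $\min\widetilde\cE\le-c$. Both $X(\psi)$ and $\sup(\psi^2*v_c)$ tend to zero with $\|\psi\|_{L^4}$, so $\int\psi^4\ge c$.

Next, average the energy of $(\psi(\cdot+h),\psi(\cdot-h))$ over $|h|=t$. Since $\Delta v_c=-4\pi\delta_0$, the average exceeds the minimum by
\[
\tfrac{8\pi}3\epsilon t^2\Bigl(\psi(re_1)^2-\int\psi^4\Bigr)+o(t^2).
\]
Thus $\psi(re_1)^2\ge\int\psi^4\ge c$. By the uniform H\"older bound, $\int_{x_1\ge r}\psi^{8/3}\ge c$.

Finally, let $g=\max(-1,\min(1,x_1/r))$. The functions $\psi\sqrt{1\pm tg}$ are normalized and have total density $2\psi^2$. Expanding their energy to order $t^2$ gives
\[
\tfrac12\int\psi^2|\nabla g|^2\ge\tfrac89\gamma\int\psi^{8/3}g^2 .
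\]
Hence $r^{-2}\ge c\gamma$, which is the claim.
\end{proof}

\subsection{Symmetry near the axes of the phase diagram}

\begin{prop}\label{prop:sym}
If $\bar\alpha=0$ or $\bar R=0$, then $\cE_{\bar\alpha,\bar R}$ has a unique minimizer. All minimizers of $\cE_{\alpha,R}$ are symmetric when $(\alpha,R)$ is close to $(\bar\alpha,\bar R)$.
\end{prop}

\begin{proof}
There is a normalized $\psi>0$ with two properties. With $\Phi=V_{\bar R}+2\psi^2*v_c$, it is the only nonnegative normalized minimizer of $\cG_\Phi$. Also, with $\mu$ its multiplier, $L=-\frac12\Delta+\Phi-\mu-\frac{20}9\bar\alpha\psi^{2/3}$ is coercive on $\psi^\perp$. For $\bar\alpha=0$, take the restricted Hartree minimizer, which is the ground state of $-\frac12\Delta+\Phi$ with $\mu<0$ \cite[Section 2.1]{H}. For $\bar R=0$, take $\psi=2^{3/2}u(2\,\cdot)$, where $u$ minimizes \eqref{eq:F} with $Z=1$ and exchange strength $\bar\alpha/2$, and apply Proposition~\ref{prop:mass} and Lemma~\ref{lem:nondeg}. By \eqref{eq:freeze} with $\sigma=2\psi^2$, the pair $(\psi,\psi)$ is the unique minimizer.

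Suppose that $\psi_+\ne\psi_-$ along a sequence $(\alpha,R)\to(\bar\alpha,\bar R)$. These pairs form a minimizing sequence for $\cE_{\bar\alpha,\bar R}$, so $D(\rho-2\psi^2)\to0$. By the $H^2$ bound, $\rho\to2\psi^2$ locally uniformly, and so in $L^1$ because the masses agree. Hence $\psi_\pm$ are precompact in $H^1\cap L^\infty$, and they converge to $\psi$.

The function $f=(\psi_+-\psi_-)/\|\psi_+-\psi_-\|_{H^1}$ is orthogonal to $\psi_++\psi_-$. Subtracting the equations \eqref{eq:KS} and testing with $f$ gives
\begin{equation}\label{eq:diff}
T(f)+\int\Bigl(\epsilon(V_r+\rho*v_c)-\frac{\mu_++\mu_-}2-\frac43\gamma\,\frac{\psi_+^{5/3}-\psi_-^{5/3}}{\psi_+-\psi_-}\Bigr)f^2=0,
\end{equation}
here with $\lambda=1$. These quadratic forms converge to that of $L$ in norm on $H^1$. So $\ip f{Lf}\to0$ and $\ip f\psi\to0$, which contradicts coercivity.
\end{proof}

This proves Theorem~\ref{thm1}(i). Propositions~\ref{prop:break} and~\ref{prop:sym} also give (ii) for $R$ in any compact subset of $(0,\infty)$. To finish the proof of Theorem~\ref{thm1}, it remains to prove (iii).

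\section{Localization and symmetry breaking for large $R$}\label{sec:large}

By Proposition~\ref{prop:break}, only small $\alpha$ matters for the transition at large $R$. In Sections~4.1--4.3, we assume that $\alpha+R^{-1}$ is small, and $o(1)$ refers to $\alpha+R^{-1}\to0$.

\subsection{The even symmetric state}\label{ss:even}

Let $\ur=u_0(\cdot-Re_1)$ and $\ul=u_0(\cdot+Re_1)$. Let $\varphi_e,\varphi_o$ be the normalized multiples of $\ur\pm\ul$. Put $\mu_0=-\kappa^2/2$ and
\[
\sigma=(\ur)^2+(\ul)^2,\qquad h_R=-\tfrac12\Delta+V_R+\sigma*v_c .
\]
The potential of $h_R$ is a sum of two translates of the exponentially decaying atomic potential. Hence $\|(h_R-\mu_0)\varphi_{e,o}\|\le Ce^{-cR}$. The IMS localization formula and the spectral gap of the atom give $h_R-\mu_0\ge c(1-\Delta)$ on $\{\varphi_e,\varphi_o\}^\perp$.

We minimize $\cE_{\alpha,R}(v,v)$ over even normalized $v\ge0$. Put $\eta=\alpha+e^{-cR}$. Comparison with $\varphi_e$ in \eqref{eq:freeze} shows that a minimizing sequence eventually satisfies $\ip v{(h_R-\mu_0)v}\le C\eta$. Hence $\|v-\varphi_e\|_{H^1}\le C\eta^{1/2}$.

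Let $\psi$ be a weak limit, so that $m=1-\|\psi\|^2=o(1)$. A function of mass $m$ has $T-\alpha X\ge-Cm^{5/3}$. By the Brezis--Lieb lemma, the infimum is therefore at least $\cE_{\alpha,R}(\psi,\psi)-Cm^{5/3}$. On the other hand, the derivative of $\cE_{\alpha,R}(\sqrt t\psi,\sqrt t\psi)$ is $2\mu_0+o(1)$ for $1\le t\le(1-m)^{-1}$. So normalizing $\psi$ lowers its energy by at least $|\mu_0|m$. Thus $m=0$, and $\psi$ attains the infimum.

The function $\psi$ is positive and solves $h\psi=\mu\psi$, where
\[
\Phi=V_R+2\psi^2*v_c,\qquad h=-\tfrac12\Delta+\Phi-\tfrac43\alpha\psi^{2/3}.
\]
Put $L=h-\mu-\frac89\alpha\psi^{2/3}$. By Hardy's inequality and the $H^2$ bound, $L-(h_R-\mu_0)$ is a potential of size $O(\eta^{1/2})$ in $L^\infty$. Hence the lowest eigenvalue $\nu=\nu(\alpha,R)$ of $L$ on odd functions is simple. For a suitable normalized real eigenfunction $f$,
\begin{equation}\label{eq:approx}
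\begin{gathered}
|\nu|+|\mu-\mu_0|+\|\psi-\varphi_e\|_{H^2}+\|f-\varphi_o\|_{H^2}\le C\eta^{1/2},\\
L\ge c(1-\Delta)\quad\text{on }\{\psi,f\}^\perp .
\end{gathered}
\end{equation}

Let $d(x)$ be the distance to the nearer nucleus. Outside two large fixed balls around the nuclei, the potentials are uniformly small. Comparison with sums of Yukawa functions gives
\begin{equation}\label{eq:decay}
\psi\ge ce^{-1.01\kappa d},\qquad\psi+|f|\le Ce^{-0.99\kappa d}.
\end{equation}
Thus $g=f/\psi$ satisfies $|g|\le Ce^{0.02\kappa d}$. By \eqref{eq:approx}, $g^2\to1$ uniformly on sets where $d$ is bounded. Also $X(\psi)\to2^{-1/3}X(u_0)$.

\subsection{Linear stability decides global minimality}

\begin{lem}\label{lem:global}
Let $v\ge0$ be normalized and lie in a fixed ball of $H^1$. Write $v=a\psi+sf+\chi$ with $\chi\perp\psi,f$. Then
\begin{equation}\label{eq:global}
\cG_\Phi(v)-\cG_\Phi(\psi)\ge\nu s^2+c\alpha s^4+c\|\chi\|_{H^1}^2 .
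\end{equation}
\end{lem}

\begin{proof}
A direct computation gives $\cG_\Phi(v)-\cG_\Phi(\psi)=\nu s^2+\ip\chi{L\chi}-\alpha\cB(v)$, where
\[
\cB(v)=X(v)-X(\psi)-\tfrac43\int\psi^{2/3}(v^2-\psi^2)-\tfrac89\int\psi^{2/3}\bigl(v-\ip v\psi\psi\bigr)^2 .
\]
Since $v\ge0$ and $f$ is odd, $|s|\le2^{-1/2}$. Hence $v_s=\sqrt{1-s^2}\,\psi+sf$ satisfies $v-v_s=\chi+O(\|\chi\|^2)\psi$.

Let $b(W)=|W|^{8/3}-1-\frac43(W^2-1)$. By parity, $\cB(v_s)=\int\psi^{8/3}\Omega(s,g)$, where
\[
\Omega(s,g)=\tfrac12\sum_\pm b\bigl(\sqrt{1-s^2}\pm sg\bigr)-\tfrac89s^2g^2 .
\]
We have $b(1+t)=\frac89t^2+\frac16b'''(1)t^3+O(t^4)$ for all real $t$, and $b$ is smooth near $1$. So $\Omega/s^4$ extends continuously to $s=0$ and is bounded by $C(1+g^4)$.

Put $\zeta=2s\sqrt{1-s^2}$. The even Taylor coefficients of $(1+\zeta)^{4/3}$ are positive, and $2^{1/3}-\frac{11}9<\frac1{25}$. Therefore
\[
\Omega(s,\pm1)=\tfrac12\sum_\pm(1\pm\zeta)^{4/3}-1-\tfrac89s^2\le\tfrac29\zeta^2+\tfrac1{25}\zeta^4-\tfrac89s^2\le-\tfrac15s^4 .
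\]
By \eqref{eq:decay} and dominated convergence, $\cB(v_s)\le-cs^4$ uniformly in $s$. Next,
\[
\cB'(v_s)\chi=\int\psi^{5/3}\Bigl[b'\bigl(\sqrt{1-s^2}+sg\bigr)-\tfrac{16}9sg\Bigr]\chi .
\]
The bracket is $O(s^2(1+g^2))$, so $|\cB'(v_s)\chi|\le Cs^2\|\chi\|$. Since $\cB''$ is bounded on bounded subsets of $H^1$, we get $\cB(v)\le-cs^4+C\|\chi\|_{H^1}^2$. For small $\alpha$, \eqref{eq:global} now follows from \eqref{eq:approx}.
\end{proof}

We apply \eqref{eq:freeze} with the trial density $2\psi^2$. For even $v$ we have $s=0$, so
\begin{equation}\label{eq:evencoer}
\cE_{\alpha,R}(v,v)-\cE_{\alpha,R}(\psi,\psi)\ge c\|v-\psi\|_{H^1}^2 .
\end{equation}
In particular, $\psi$ is unique. If $\nu>0$, then \eqref{eq:global} shows that $(\psi,\psi)$ is the only minimizer of $\cE_{\alpha,R}$.

If $\nu<0$, the pair $(v_s,v_{-s})$ has energy $\cE_{\alpha,R}(\psi,\psi)+2\nu s^2+o(s^2)$ as $s\to0$, so $(\psi,\psi)$ is not a minimizer. By Proposition~\ref{prop:break}, no minimizer is then symmetric. It remains to find the sign of $\nu$.

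\subsection{The critical value}

\begin{lem}\label{lem:slope}
For $\alpha\ne\hat\alpha$, as $\alpha+\hat\alpha+R^{-1}\to0$,
\[
\frac{\nu(\alpha,R)-\nu(\hat\alpha,R)}{\alpha-\hat\alpha}\longrightarrow-\frac89\,2^{-1/3}X(u_0).
\]
\end{lem}

\begin{proof}
Hats denote quantities at $\hat\alpha$. Add \eqref{eq:evencoer} for $\alpha$ and for $\hat\alpha$. This gives $c\|\psi-\hat\psi\|_{H^1}^2\le|\alpha-\hat\alpha|\,|X(\psi)-X(\hat\psi)|$, and hence
\[
\|\psi-\hat\psi\|_{H^1}+\|\Phi-\hat\Phi\|_{L^\infty}\le C|\alpha-\hat\alpha| .
\]
Let $q=\alpha\psi^{2/3}-\hat\alpha\hat\psi^{2/3}$. Cross-testing the equations for $f,\hat f$ and those for $\psi,\hat\psi$ gives
\[
\nu-\hat\nu=\int\Bigl(\Phi-\hat\Phi-\frac43q\Bigr)\Bigl(\frac{f\hat f}{\ip f{\hat f}}-\frac{\psi\hat\psi}{\ip\psi{\hat\psi}}\Bigr)-\frac89\int\frac{q\,f\hat f}{\ip f{\hat f}} .
\]
We have $|q-(\alpha-\hat\alpha)\psi^{2/3}|\le\hat\alpha\psi^{-1/3}|\psi-\hat\psi|$. By \eqref{eq:decay}, replacing $q$ by $(\alpha-\hat\alpha)\psi^{2/3}$ costs only $O(\hat\alpha|\alpha-\hat\alpha|)$. The second factor in the first integral is $o(1)$ in $L^1$ by \eqref{eq:approx}. Finally, $\int\psi^{2/3}f\hat f\to2^{-1/3}X(u_0)$.
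\end{proof}

\begin{lem}\label{lem:gap}
As $R\to\infty$, $\nu(0,R)\sim2\pi A^2e^{-2\kappa R}/R$.
\end{lem}

\begin{proof}
Here $\eta=e^{-cR}$. By uniqueness and \eqref{eq:approx}, $\psi$ is invariant and $f$ changes sign under $x_1\mapsto-x_1$. Put
\[
Y_k(x)=\frac{e^{-k|x|}}{|x|},\qquad B_k^\pm=\frac A{\sqrt2}\bigl(Y_k(\cdot-Re_1)\pm Y_k(\cdot+Re_1)\bigr),\qquad k_\pm=\kappa\pm R^{-2}.
\]
On $\{d\ge\sqrt R\}$, both $2(\Phi-\mu)$ and $2(\Phi-\mu-\nu)$ equal $\kappa^2+O(e^{-c\sqrt R})$, so they lie in $[k_-^2,k_+^2]$. On $\{d=\sqrt R\}$, \eqref{eq:approx} gives $\psi=(1+o(1))B^+_{k}$ and $f=(1+o(1))B^-_{k}$ for $k=k_\pm$. The maximum principle then gives, on $\{d\ge\sqrt R,\ x_1\ge0\}$,
\[
(1-o(1))B^+_{k_+}\le\psi\le(1+o(1))B^+_{k_-},\qquad(1-o(1))B^-_{k_+}\le f\le(1+o(1))B^-_{k_-}.
\]
Since $f$ and $B_k^-$ vanish on $\{x_1=0\}$, the second pair of bounds also holds for the derivatives $\partial_1$ on that plane. Green's formula and a direct integration give
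\[
\nu\int_{x_1>0}\psi f=\frac12\int_{x_1=0}\psi\,\partial_1f,\qquad\int_{x_1=0}B_k^+\,\partial_1B_k^-=2\pi A^2\,\frac{e^{-2kR}}R .
\]
As $\int_{x_1>0}\psi f\to\frac12$ and $R(k_\pm-\kappa)\to0$, the lemma follows.
\end{proof}

For large $R$, the function $\nu(\cdot,R)$ is thus continuous and strictly decreasing on a fixed interval $[0,\alpha_1]$. Its unique zero is asymptotic to $\frac98\,2^{1/3}\nu(0,R)/X(u_0)$. For $\alpha>\alpha_1$, no minimizer is symmetric by Proposition~\ref{prop:break}. This proves Theorem~\ref{thm1}(iii) for large $R$.

\subsection{Proof of Theorem \ref{thm2}}

Now fix any $\alpha>0$. Let $\Phi=-v_c+u^2*v_c$ and $G=\cG_\Phi(u)$. If $v\ge0$ and $\|v\|^2=m\in(0,1]$, Proposition~\ref{prop:mass} gives
\begin{equation}\label{eq:frac}
\cG_\Phi(v)-G\|v\|^2=m\bigl(\cG_\Phi(v/\sqrt m)-G\bigr)+\alpha(m^{-1/3}-1)X(v)\ge0 .
\end{equation}
So the left side vanishes only for $v=0$ and $v=u$.

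Let $(\psi_+,\psi_-)$ be a minimizer. By the pigeonhole principle, some slab of width $\sqrt R$ in $\{|x_1|\le R/2\}$ carries only $O(R^{-1/2})$ of $X(\psi_+)+X(\psi_-)$. Choose a partition $\chi_1^2+\chi_2^2=1$ that switches across this slab, with gradients $O(R^{-1/2})$. Translate each of the four functions $\chi_j\psi_\pm$ so that its nucleus is at the origin, and call the results $v_1,\dots,v_4$.

Use \eqref{eq:freeze} with $\sigma=u^2(\cdot-Re_1)+u^2(\cdot+Re_1)$, the IMS formula, and the trial pair $u(\cdot\mp Re_1)$. We obtain
\[
\sum_{i=1}^4\cG_\Phi(v_i)+\tfrac12D(\rho-\sigma)-o(1)\le\min\cE_{\alpha,R}+\tfrac12D(\sigma)\le2G .
\]
Since $\sum\|v_i\|^2=2$, \eqref{eq:frac} shows that $D(\rho-\sigma)\to0$ and $\cG_\Phi(v_i)-G\|v_i\|^2\to0$. It also gives $\min\cE_{\alpha,R}\to2G-D(u^2)=2\cF(u)$.

By the $H^2$ bound, $\rho(\cdot\pm Re_1)\to u^2$ locally uniformly. Since $\int\rho=2$, it follows that $\|\rho-\sigma\|_{L^1}\to0$. Hence the $v_i$ are precompact in $L^2$, and by lower semicontinuity every limit is $0$ or $u$. Each nucleus carries total mass one in the limit, and so does each spin. The two spins therefore converge to $u$ at opposite nuclei. The $H^2$ bound gives convergence in $H^1$. \qed

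\section{Proof in the small $R$ regime}\label{sec:small}

We use \eqref{eq:scaled} with $\lambda=\alpha$, so that $\gamma=1$, $\epsilon=1/\alpha$ and $r=\alpha R$. We need the following classical facts \cite{CL,Kw,W}. The minimizer $\phi$ is smooth, strictly decreasing and exponentially decaying, with multiplier $\mu_\infty<0$. Nonnegative normalized minimizing sequences of $T-X$ converge to $\phi$ in $H^1$ up to translations. The operator $L_\infty=-\frac12\Delta-\mu_\infty-\frac{20}9\phi^{2/3}$ annihilates each $\partial_j\phi$ and is coercive on $\{\phi,\partial_1\phi,\partial_2\phi,\partial_3\phi\}^\perp$.

\subsection{The reduced problem for the locations}

Let $U=\phi^2*v_c$, $J=\phi^2*U$ and $P_r(a)=-U(a-re_1)-U(a+re_1)$. Then
\[
\cC_r\bigl(\phi^2(\cdot-a)+\phi^2(\cdot-b)\bigr)=J(0)+W_r(a,b),\qquad W_r(a,b):=P_r(a)+P_r(b)+J(a-b).
\]
For fixed $a$ and large $|b|$, we have $P_r(b)+J(a-b)\sim-1/|b|$. Hence $\inf W_r<\inf P_r$. It follows that minimizing sequences of $W_r$ are bounded, locally uniformly in $r$.

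Put $E(r)=-U'(r)=M_\phi(r)/r^2$ and $j=\frac{4\pi}3\int\phi^4$. The function $E(r)/r$ has negative derivative, so $E'\le E/r$. Moreover,
\[
\Lambda_r:=\nabla^2(P_r+2J)(0)=2\,\mathrm{diag}\bigl(E'(r)-j,\ E(r)/r-j,\ E(r)/r-j\bigr).
\]
The Hessian of $W_r$ at its critical point $(0,0)$ splits into two blocks. It equals $2\Lambda_r$ on the directions $(a,-a)$, and is at least $2\Lambda_r$ on the directions $(a,a)$.

\begin{lem}\label{lem:red}
We have $0<r_*<\infty$ and $\Lambda_{r_*}\ge0$. For $0<r\le r_*$,
\begin{equation}\label{eq:mono}
\partial_r\Lambda_r<0,\qquad\partial_r\bigl(P_r(a)-P_r(0)\bigr)<0\quad\text{for all }a\ne0 .
\end{equation}
Consequently, for $0\le r<r_*$ the origin is the only minimizer of $W_r$, and $\Lambda_r>0$.
\end{lem}

\begin{proof}
We first recall why $\theta=-r\phi'/\phi$ is increasing (compare \cite{Kw}). With $z=r\phi$ and $N=\frac43\phi^{2/3}$, the equation and \eqref{eq:Nprime} give
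\[
\bigl(\tfrac12z^2\theta'-\tfrac14rNz^2\bigr)'=\bigl(2\mu_\infty+\tfrac54N\bigr)z^2 .
\]
The function being differentiated vanishes at $0$ and at $\infty$. Its derivative changes sign once, from positive to negative. So it is positive, and $\theta'>0$.

Let $k=3M_\phi/(4\pi r^3\phi^2)$. Then
\[
E'=4\pi\phi^2\bigl(1-\tfrac23k\bigr),\qquad E''=8\pi\phi^2(k-1-\theta)/r .
\]
We claim that $E''<0$ wherever $r>0$ and $E'>0$. At such a point $k<\frac32$, which suffices if $\theta\ge\frac12$. If $\theta<\frac12$, monotonicity of $\theta$ gives $\phi(tr)\le t^{-\theta}\phi(r)$ for $t\le1$. Then $k\le3/(3-2\theta)<1+\theta$, which proves the claim. Hence there is $r_1<\infty$ such that $E'>0>E''$ on $(0,r_1)$ and $E'\le0$ on $[r_1,\infty)$.

Let $0<r<r_1$ and $a\neq 0$, and assume $s=a_1\ge0$. Write $e(x)=E(|x|)/|x|$. Then
\[
\partial_rP_r(a)=(r+s)\,e(a+re_1)+(r-s)\,e(a-re_1).
\]
If $s\ge r$, this is at most $2r\,e(a+re_1)<2E(r)$. If $s<r$, it is at most $E(r+s)+E(r-s)$. This is at most $2E(r)$, because $E'(r+t)<E'(r-t)$ for $0<t<r$. Since $a\ne0$, one of these two inequalities is strict. As $\partial_rP_r(0)=2E(r)$, \eqref{eq:mono} holds on $(0,r_1)$.

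The set of $r$ for which the origin minimizes $W_r$ is closed. On it $\Lambda_r\ge0$, so $E'(r)\ge j$ and $r<r_1$. It remains to see that it contains all small $r$. With $\sigma=2\phi^2$, the potential $\Phi=V_0+\sigma*v_c$ is strictly increasing, and $\cC_0(\rho)\ge\cC_0(\sigma)+\int\Phi(\rho-\sigma)$. By strict rearrangement, the origin is the only minimizer of $W_0$. It is nondegenerate, since $E'(0)=\frac{4\pi}3\phi(0)^2>j$. Hence it remains the minimizer for small $r$.
\end{proof}

\subsection{Asymptotics of the transition}

Consider minimizers along a sequence with $\epsilon\to0$ and $r\to\bar r<\infty$. Comparison with translates of $\phi$ shows that $\psi_\pm$ are minimizing sequences for $T-X$, and that $\cC_r(\rho)\le J(0)+\inf W_r$. Along a subsequence, therefore,
\begin{equation}\label{eq:limit}
\psi_\pm\to\phi(\cdot-a_\pm)\ \text{ in }H^1\cap L^\infty,\qquad(a_+,a_-)\text{ minimizes }W_{\bar r}.
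\end{equation}

Suppose that $R\to0$ and that the minimizers are symmetric. By Proposition~\ref{prop:break}, $\alpha R$ is bounded and the minimizers are even. If $\alpha R\to\bar r>0$, then $a_\pm=0$ in \eqref{eq:limit}, so $\bar r\le r_*$. Thus $\limsup_{R\to0}R\alpha_+(R)\le r_*$.

Suppose instead that $R\to0$, $\alpha R\to\bar r<r_*$ and $\psi_+\ne\psi_-$. Proposition~\ref{prop:sym} forces $\alpha\to\infty$, and Lemma~\ref{lem:red} gives $a_\pm=0$. By \eqref{eq:diff}, the normalized difference $f$ satisfies $\ip f{L_\infty f}\to0$ and $\ip f\phi\to0$. So, along a subsequence, $f\to b\cdot\nabla\phi$ in $H^1$ with $b\ne0$.

Translating one orbital at a time shows that $\int(V_r+\rho*v_c)\nabla(\psi_\pm^2)=0$. We subtract these two identities, divide by $\|\psi_+-\psi_-\|_{H^1}$, and pass to the limit using Hardy's inequality. The result is
\[
0=\int(V_{\bar r}+2U)\,\nabla\bigl(b\cdot\nabla\phi^2\bigr)=\Lambda_{\bar r}\,b,
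\]
which contradicts Lemma~\ref{lem:red}. We conclude that $R\alpha_\pm(R)\to r_*$ as $R\to0$.

\subsection{Uniqueness of the critical value}

Let $R$ and $|\alpha R-r_*|$ be small. Even normalized $v\ge0$ that almost minimize $\widetilde\cE(v,v)$ are close to $\phi$ in $H^1$. The lost-mass argument of Section~\ref{ss:even}, with $\mu_\infty$ in place of $\mu_0$, shows that this restricted minimum is attained at some $\psi$. The constrained Hessian near $\phi$ is close to a positive multiple of $L_\infty$, which is coercive on even functions orthogonal to $\phi$. Hence $\psi$ is unique and depends continuously on $\alpha$.

\begin{lem}\label{lem:X}
If $R$ and $|\alpha R-r_*|$ are small enough, every minimizer with $\psi_+\ne\psi_-$ satisfies $X(\psi_+)+X(\psi_-)>2X(\psi)$.
\end{lem}

\begin{proof}
Both $(\psi_+,\psi_-)$ and $(\psi,\psi)$ are stationary under dilations. For either pair, this gives
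\[
\sum X=-2\widetilde\cE+\epsilon\,\cK(\rho),\qquad\cK:=\cC_r-r\,\partial_r\cC_r .
\]
Since $(\psi_+,\psi_-)$ has the smaller energy, it suffices to prove $\cK(\rho)>\cK(2\psi^2)$. Suppose this fails along a sequence with $R\to0$ and $r\to r_*$, and pass to a subsequence satisfying \eqref{eq:limit}.

If $(a_+,a_-)\ne(0,0)$, then $\cK(\rho)-\cK(2\psi^2)$ converges to
\[
W_{r_*}(a_+,a_-)-W_{r_*}(0,0)-r_*\sum_\pm\partial_r\bigl(P_r(a_\pm)-P_r(0)\bigr)\big|_{r=r_*}.
\]
This is positive by Lemma~\ref{lem:red}, a contradiction.

So let $a_\pm=0$. Put $\delta_\pm=\psi_\pm-\psi$ and $d=\|\delta_+\|+\|\delta_-\|>0$, so that $d\to0$. Let $\mu$ be the multiplier of $\psi$, and set
\[
L=-\tfrac12\Delta+\epsilon(V_r+2\psi^2*v_c)-\mu-\tfrac{20}9\psi^{2/3},\qquad\Theta=(\rho-2\psi^2)*v_c .
\]
By \eqref{eq:KS},
\begin{equation}\label{eq:delta}
L\delta_\pm=(\mu_\pm-\mu-\epsilon\Theta)\psi_\pm+q_\pm,\qquad q_\pm=\tfrac43\bigl(\psi_\pm^{5/3}-\psi^{5/3}-\tfrac53\psi^{2/3}\delta_\pm\bigr).
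\end{equation}
Hardy's inequality gives $\|\Theta\|_{L^\infty}\le Cd$. Testing with $\psi$ gives $|\mu_\pm-\mu|\le Cd$, and then $\|\delta_\pm\|_{H^2}\le Cd$. With $k=\sqrt{-2\mu_\infty}$, the maximum principle outside a large fixed ball gives successively
\[
\psi_\pm\le Ce^{-0.95k|x|},\qquad\psi\ge ce^{-1.1k|x|},\qquad|\delta_\pm|\le Cd\,e^{-0.9k|x|}.
\]
Hence, along a subsequence, $\delta_\pm/d\to f_\pm$ in $H^1\cap L^\infty$, with $f_\pm\perp\phi$ and $L_\infty f_\pm\in\RR\phi$. So $f_\pm=b_\pm\cdot\nabla\phi$, with $(b_+,b_-)\ne0$. Since $|q_\pm|\le C\psi^{-1/3}\delta_\pm^2$, dominated convergence gives $q_\pm/d^2\to\frac{20}{27}\phi^{-1/3}f_\pm^2$ in $L^2$.

Let $\delta_\pm^e$ be the even parts, and put $n=d^2+\|\delta_+^e\|_{H^1}+\|\delta_-^e\|_{H^1}$. The even part of $\Theta\psi_\pm$ is $O(n)$ in $L^2$. Testing \eqref{eq:delta} with $\psi$ now gives $\mu_\pm-\mu=O(n)$. Normalization gives $\ip\psi{\delta_\pm^e}=-\frac12\|\delta_\pm\|^2$. We test \eqref{eq:delta} with $\delta^e_\pm$ and use coercivity on even functions orthogonal to $\psi$. This yields $cn^2\le Cd^2n+o(n^2)$, so $n\le Cd^2$.

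Any weak $H^1$ limit $p_\pm$ of $\delta_\pm^e/d^2$ is even and satisfies
\[
L_\infty p_\pm-\tfrac{20}{27}\phi^{-1/3}f_\pm^2\in\RR\phi,\qquad\ip\phi{p_\pm}=-\tfrac12\|f_\pm\|^2 .
\]
By coercivity, this problem has at most one even solution. Differentiating the equation for $\phi$ twice shows that the solution is $p_\pm=\frac12(b_\pm\cdot\nabla)^2\phi$.

The potential $\Psi=V_r-r\partial_rV_r+2\psi^2*v_c$ is even, and its singularities are at worst inverse squares. Since $D\ge0$,
\[
\frac{\cK(\rho)-\cK(2\psi^2)}{d^2}\ge\sum_\pm\int\Psi\,\frac{2\psi\delta_\pm^e+\delta_\pm^2}{d^2}\longrightarrow\frac12\sum_\pm b_\pm\cdot\bigl(\Lambda_r-r\,\partial_r\Lambda_r\bigr)\big|_{r=r_*}b_\pm .
\]
Here we used $2\phi p_\pm+f_\pm^2=\frac12(b_\pm\cdot\nabla)^2\phi^2$. The limit is positive by Lemma~\ref{lem:red}, again a contradiction.
\end{proof}

Fix a small $R$ and return to the original variables. By the previous subsection, $\alpha_\pm(R)$ lie in the interior of the window where Lemma~\ref{lem:X} applies. On this window, set
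\[
\Gamma(\alpha)=\cE_{\alpha,R}(\psi,\psi)-\min\cE_{\alpha,R}\ge0 .
\]
This function is continuous, and it is positive exactly when no minimizer is symmetric. Its first term has derivative $-2X(\psi)$, because $\psi$ is a minimizer in its class and is continuous in $\alpha$.

Suppose that a non-symmetric minimizer exists at $\alpha_0$. Using it as a trial state, Lemma~\ref{lem:X} shows that $\Gamma(\alpha)>\Gamma(\alpha_0)$ for $\alpha$ slightly larger than $\alpha_0$. Now take any $\alpha_1>\alpha_0$ in the window. The maximum of $\Gamma$ on $[\alpha_0,\alpha_1]$ is positive, and by the same argument it can only be attained at $\alpha_1$. Hence $\Gamma(\alpha_1)>0$, and so $\alpha_+(R)\le\alpha_0$. This proves $\alpha_+(R)=\alpha_-(R)$ and completes the proof of Theorem~\ref{thm1}. \qed

\section{Discussion and future works}

Theorem~\ref{thm1} determines the phase diagram outside a compact region of the $(\alpha,R)$ quadrant. It falls short of the full conjecture that $\alpha_-(R)=\alpha_+(R)$ for every $R>0$. For $R_0\le R\le R_1$, we confine the transition between two universal multiples of $e^{-2\kappa R}/R$, but we do not exclude several changes of phase between them. The constants $c,C,R_0,R_1$ come from compactness arguments and are not explicit. In particular, we do not decide whether (iii) covers the transition computed in \cite{H} at $\alpha=0.93$.

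The argument at the end of Section~\ref{sec:small} suggests a route to the remaining range. One would need to show that non-symmetric minimizers always have a larger exchange integral than the minimizers among even symmetric states. Proposition~\ref{prop:mass} relies on radial symmetry, and we do not know a two-center substitute.

\end{document}
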